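# Composition operators on $Q_p$: an elementary proof of the Hu–Zhou theorem by Blaschke products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Zhou characterized the bounded and the compact composition operators on $Q_p$, $0<p\le1$, by a dyadic capacity gauge. The known proofs rest on linear programming duality, the boundedness of a Bergman operator on a tent space, and random signs. We give a proof that uses none of these. A greedy rule selects a family of dyadic arcs, and the test function is a finite Blaschke product with one zero above each selected arc. The proof starts from the definition of $Q_p$ and quotes no theorem about that space. It also shows that the operator norm is determined, up to constants, by finite Blaschke products.

## 1. Introduction

Fix $0<p\le1$. Implied constants depend only on $p$. Area $dA$ on the unit disc $\mathbb D$ and length $|\cdot|$ on the unit circle $\mathbb T$ are normalized to have total mass one. Put
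$$
\sigma_a(z)=\frac{a-z}{1-\bar az},\qquad g(z,a)=\log\frac1{|\sigma_a(z)|},\qquad
\|f\|_*^2=\sup_{a\in\mathbb D}\int_{\mathbb D}|f'(z)|^2g(z,a)^p\,dA(z).
$$
The space $Q_p$ consists of the analytic functions with finite norm $|f(0)|+\|f\|_*$.

A *dyadic system* $\mathcal D$ consists of $\mathbb T$, cut at some point, and the half-open arcs obtained from it by repeated bisection. The boxes
$$
T_I=\{r\zeta:\ \zeta\in I,\ |I|/2<1-r\le|I|\},\qquad I\in\mathcal D,
$$
partition $\mathbb D$. The *gauge* of a nonnegative function $h$ on $\mathcal D$ is
$$
\|h\|_{\mathcal B_p(\mathcal D)}=\inf\Big\{\sum_{J\in\mathcal D}\lambda_J|J|^p:\ \lambda_J\ge0,\ \ \sum_{J\supseteq I}\lambda_J\ge h(I)\text{ for all }I\in\mathcal D\Big\}.
$$
We call such a sequence $\lambda$ a *cover* of $h$.

For a positive Borel measure $\mu$ on $\mathbb D$, let $\mu^\rho$ be its restriction to $\{|z|>\rho\}$, and set
$$
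h_\mu(I)=\frac{\mu(T_I)}{|I|^{p+2}},\qquad C(\mu)=\sup_{\|f\|_*\le1}\int|f'|^2\,d\mu .
$$
Let $\mathcal F$ be the set of finite Blaschke products $B$ with $\|B\|_*^2\le M$, where $M=M(p)\ge1$ is the constant in (6) below.

**Theorem A.** *Let $\mu$ be a positive Borel measure on $\mathbb D$ and $\mathcal D$ any dyadic system.*

(i) $\displaystyle C(\mu)\simeq\|h_\mu\|_{\mathcal B_p(\mathcal D)}\simeq\sup_{B\in\mathcal F}\int|B'|^2\,d\mu.$

(ii) *If $\mu$ is finite on compact sets, then $f\mapsto f'$ is compact from $Q_p$ to $L^2(\mu)$ if and only if $\|h_{\mu^\rho}\|_{\mathcal B_p(\mathcal D)}\to0$ as $\rho\to1$.*

For an analytic self-map $\varphi$ of $\mathbb D$, write $C_\varphi f=f\circ\varphi$ and
$$
d\mu_a(\zeta)=\sum_{\varphi(z)=\zeta}g(z,a)^p\,dA(\zeta),\qquad a\in\mathbb D.
$$

**Theorem B.** *Let $\mathcal D$ be any dyadic system.*

(i) *We have*
$$
\sup_{\|f\|_*\le1}\|f\circ\varphi\|_*^2\ \simeq\ \sup_{a\in\mathbb D}\|h_{\mu_a}\|_{\mathcal B_p(\mathcal D)}\ \simeq\ \sup_{B\in\mathcal F}\|B\circ\varphi\|_*^2,
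$$
*and $C_\varphi$ is bounded on $Q_p$ if and only if these quantities are finite.*

(ii) *$C_\varphi$ is compact on $Q_p$ if and only if it is bounded and $\sup_a\|h_{\mu_a^\rho}\|_{\mathcal B_p(\mathcal D)}\to0$ as $\rho\to1$.*

The constants do not depend on $\mathcal D$. Each gauge above may therefore be replaced by its infimum or supremum over all dyadic systems.

### Previous work

Apart from the terms involving $\mathcal F$, Theorem B and the case $d\mu=W\,dA$ of Theorem A are due to Hu and Zhou [HZ, Theorems 1.2, 1.4, 1.7 and 5.2]. They answer a question of Xiao and the diagonal case of a question of Zhao.

The difficulty is the inequality $\|h_\mu\|_{\mathcal B_p(\mathcal D)}\lesssim C(\mu)$. I know of three proofs.

- Hu and Zhou dualize the gauge by linear programming. They prove that a weighted Bergman projection is bounded on a tent space, project sums of non-analytic atoms, and average over random signs.
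- Hu, Luo, Xiao and Zhou [HLXZ] extend this scheme to $Q_K$ spaces and $L^q$ targets. They bound the projection by a Schur test and a local–far decomposition.
- Cao, Jiang and Li [CJL, §2.2] treat all measures and all $p>0$ with random sums of explicit kernels. They bound these sums by quoting the estimate for the positive Bergman operator from [HLXZ].

The last two papers define the gauge by its dual formula, so duality is still needed to recover the statement in [HZ]. All three use the Carleson measure characterization of $Q_p$.

### What is new

The main contribution is the proof, in which the building blocks are multiplied rather than added.

1. A greedy selection (Lemma 1) replaces duality. It produces a set of arcs with no coefficients attached, which can therefore serve as a zero set.
2. The inequality $1-\prod x_j\le\sum(1-x_j)$ bounds the norm of the resulting Blaschke product (Lemma 2). No integral operator or tent space appears.
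3. At a zero of a product, the product rule leaves a single term (Lemma 3). There are no cross terms for random signs to remove.

The comparisons with the suprema over $\mathcal F$ come out of this argument and are, to my knowledge, new. The easy inequality $C(\mu)\lesssim\|h_\mu\|_{\mathcal B_p(\mathcal D)}$ is proved by the sub-mean value property, as in [HZ]. We cover the whole range $0<p\le1$ of [HZ], but do not reprove the later extensions to other spaces.

Several ingredients have classical sources, although all are proved here. The selection rule is a variant of Edmonds' greedy algorithm [E]. Lemma 2 is a quantitative form of one half of the Essén–Xiao description of the inner functions in $Q_p$ [EX], proved through the mean modulus in the spirit of Ahern [A]. Steps 1 and 2 of Lemma 3 are standard computations with interpolating sequences [G, Chapters VI–VII].

We shall use the notation
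$$
\kappa(a,z)=1-|\sigma_a(z)|^2=\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2}
$$
and the elementary inequalities
$$
\max\{1-|a|,\ 1-|z|,\ |a-z|\}\le|1-\bar az|\le2(1-|a|)+|a-z|.\tag{1}
$$

## 2. Selecting the arcs

Call a finite set $S\subset\mathcal D$ a *packing* if
$$
\sum_{I\in S,\ I\subseteq J}|I|^p\le2|J|^p\qquad\text{for all }J\in\mathcal D.\tag{2}
$$

**Lemma 1.** *For every $h:\mathcal D\to[0,\infty)$,*
$$
\|h\|_{\mathcal B_p(\mathcal D)}\le\sup_{S\text{ a packing}}\ \sum_{I\in S}h(I)|I|^p.
$$

*Proof.* Suppose first that $h$ has finite support, listed so that $h(I_1)\ge\dots\ge h(I_n)$. Start with $S=\varnothing$, and call an arc $J$ *full* once the sum in (2) is at least $|J|^p$. At step $k$, add $I_k$ to $S$ unless it is contained in an arc that is already full. The sum for $J$ grows only while it is below $|J|^p$, and then by at most $|J|^p$. So the final $S$ is a packing.

Put $t_J=h(I_k)$ if $J$ becomes full at step $k$, and $t_J=0$ if it never does. Let $u(I)=\max_{J\supseteq I}t_J$. After step $k$, the arc $I_k$ lies in a full arc (itself, if it was added). Hence $u\ge h$. If $I_k$ was added, no arc containing it was full before step $k$. Hence $u=h$ on $S$.

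Set $\lambda_{\mathbb T}=u(\mathbb T)$, and $\lambda_J=u(J)-u(\text{parent of }J)\ge0$ for $J\neq\mathbb T$. Then $\sum_{J\supseteq I}\lambda_J=u(I)$, so $\lambda$ covers $h$. If $\lambda_J>0$, then $t_J>0$ and $J$ is full. Therefore
$$
\sum_J\lambda_J|J|^p\le\sum_J\lambda_J\sum_{I\in S,\ I\subseteq J}|I|^p=\sum_{I\in S}u(I)|I|^p=\sum_{I\in S}h(I)|I|^p.
$$

For general $h$ we may assume that the supremum is finite. Apply the above to $h\mathbf 1_{\{|I|\ge2^{-N}\}}$. The resulting covers are bounded in each coordinate, so a subsequence converges coordinatewise as $N\to\infty$. The limit covers $h$, because each constraint has finitely many terms. Fatou's lemma gives the required bound. ∎

## 3. The test functions

**Lemma 2.** *If $B$ is a finite Blaschke product with zeros $w_1,\dots,w_n$, counted with multiplicity, then for every $a\in\mathbb D$,*
$$
\int_{\mathbb D}|B'(z)|^2g(z,a)^p\,dA(z)\le\sum_j\kappa(a,w_j)^p.
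$$

*Proof.* Replacing $B$ by $B\circ\sigma_a$, we may assume $a=0$. For $f=\sum c_kz^k$ put $E(f)=\sum_{k\ge1}k^{1-p}|c_k|^2$. Integration in polar coordinates gives
$$
\int_{\mathbb D}|f'|^2\Big(\log\frac1{|z|}\Big)^p dA=2^{-p}\,\Gamma(1+p)\,E(f)\le E(f).\tag{3}
$$

There is a positive measure $\nu$ on $[0,1)$ with $k^{1-p}=\int(1-r^{2k})\,d\nu(r)$ for all $k\ge1$. For $p=1$ take the unit mass at $0$. For $p<1$ put $r=e^{-x}$ and note that, by scaling, $\int_0^\infty(1-e^{-2kx})x^{p-2}dx$ is a constant multiple of $k^{1-p}$.

Since $|B|=1$ on $\mathbb T$, Parseval's identity now gives
$$
E(B)=\int\!\!\int_0^{2\pi}\big(1-|B(re^{i\theta})|^2\big)\frac{d\theta}{2\pi}\,d\nu(r).\tag{4}
$$
The same formula holds for each factor $\sigma_{w_j}$, and $1-|B|^2\le\sum_j(1-|\sigma_{w_j}|^2)$. Hence $E(B)\le\sum_jE(\sigma_{w_j})$.

Finally, let $y=1-|w|^2$. The weights $y(1-y)^{k-1}$, $k\ge1$, form a probability distribution with mean $1/y$. By Jensen's inequality,
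$$
E(\sigma_w)=y\sum_{k\ge1}k^{1-p}\,y(1-y)^{k-1}\le y\cdot y^{p-1}=\kappa(0,w)^p.
$$
Together with (3), this proves the lemma. ∎

**Lemma 3.** *There is $N=N(p)$ such that for every packing $S$ one can find $B_1,\dots,B_N\in\mathcal F$ with*
$$
\sum_{j=1}^N|B_j'(z)|^2\gtrsim|I|^{-2}\qquad(z\in T_I,\ I\in S).
$$

*Proof.* Let $\zeta_I$ be the initial point of $I$. Parametrize every box $T_I$ by the same rectangle $R=(\frac12,1]\times[0,1)$:
$$
z_I(\omega)=(1-s|I|)\,\zeta_I\,e^{2\pi it|I|},\qquad\omega=(s,t)\in R.
$$
Define
$$
B_\omega=\prod_{I\in S}\sigma_{z_I(\omega)}.
$$
In Steps 1 and 2 we fix $\omega$ and write $z_I=z_I(\omega)$.

*Step 1: $B_\omega\in\mathcal F$.* Fix $a\in\mathbb D$ and $r>0$. If $|1-\bar az_I|\le r$, then (1) gives $|I|\le2r$ and $|z_I-a|\le r$. All such $I$ thus lie in a single arc of length $O(r)$. So there are two dyadic arcs of length $O(r)$ such that each such $I$ is contained in one of them. By (2),
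$$
\sum_{I\in S,\ |1-\bar az_I|\le r}|I|^p\lesssim r^p.\tag{5}
$$
Let $\delta=1-|a|$, and group the arcs by the integer $k\ge0$ for which $2^k\delta\le|1-\bar az_I|<2^{k+1}\delta$. In group $k$ we have $\kappa(a,z_I)\le4|I|/(4^k\delta)$, so by (5) this group contributes $O(2^{-kp})$ to $\sum\kappa(a,z_I)^p$. Thus there is $M=M(p)\ge1$ with
$$
\sum_{I\in S}\kappa(a,z_I)^p\le M\qquad(a\in\mathbb D).\tag{6}
$$
Lemma 2 gives $\|B_\omega\|_*^2\le M$.

*Step 2: $B_\omega'$ is large at the zeros.* Let $I\ne J$ be dyadic arcs with $|J|\le|I|$. Then
$$
|z_I-z_J|\ge s|I|/2=(1-|z_I|)/2.
$$
If $|J|<|I|$, this follows by comparing moduli. If $|J|=|I|$, the two points have the same modulus, at least $\frac12$, and make an angle of at least $2\pi|I|$. Their distance is then at least $\sin(\pi|I|)\ge2|I|$.

By (1), it follows that $|\sigma_{z_J}(z_I)|=|\sigma_{z_I}(z_J)|\ge1/5$. For $1/25\le x\le1$ we have $\log(1/x)\le25(1-x)\le25(1-x)^p$. Apply this with $x=|\sigma_{z_J}(z_I)|^2$ and use (6) with $a=z_I$. For $I\in S$ we get
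$$
2|I|\,|B_\omega'(z_I)|\ge(1-|z_I|^2)|B_\omega'(z_I)|=\prod_{J\in S\setminus\{I\}}|\sigma_{z_J}(z_I)|\ge e^{-25M/2}=:\gamma.
$$

*Step 3: finitely many $\omega$ suffice.* Choose $\omega_1,\dots,\omega_N\in R$ so that every point of $R$ is within $\gamma/(64\pi)$ of one of them, and put $B_j=B_{\omega_j}$. Let $I\in S$ and $z\in T_I$. The map $\omega\mapsto z_I(\omega)$ is $2\pi|I|$-Lipschitz, so $|z-z_I(\omega_j)|\le\gamma|I|/32$ for some $j$.

Since $|B_j|\le1$, Cauchy's estimate gives $|B_j''|\le8|I|^{-2}$ on the disc $\{|w|\le1-|I|/2\}$, which contains $T_I$. Hence
$$
|B_j'(z)|\ge\frac{\gamma}{2|I|}-\frac8{|I|^2}\cdot\frac{\gamma|I|}{32}=\frac\gamma{4|I|}.\qquad∎
$$

## 4. Boundedness

**Proof of Theorem A(i).** Let $\beta=\sup_{B\in\mathcal F}\int|B'|^2d\mu$. Clearly $\beta\le M\,C(\mu)$. Two inequalities remain.

*The inequality $\|h_\mu\|_{\mathcal B_p(\mathcal D)}\lesssim\beta$.* We may assume $\beta<\infty$. The function $z$ belongs to $\mathcal F$ by Lemma 2, so $\mu$ is finite. For every packing $S$, Lemma 3 gives
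$$
\sum_{I\in S}h_\mu(I)|I|^p=\sum_{I\in S}\frac{\mu(T_I)}{|I|^2}\lesssim\sum_{j=1}^N\int|B_j'|^2\,d\mu\le N\beta.
$$
Now apply Lemma 1.

*The inequality $C(\mu)\lesssim\|h_\mu\|_{\mathcal B_p(\mathcal D)}$.* Let $f\in Q_p$ and put $d_I=|I|^{p+2}\sup_{T_I}|f'|^2$. Let $T_I^*$ be the $|I|/4$-neighbourhood of $T_I$. On $T_I^*$ we have $1-|z|\simeq|I|$, and these sets have bounded overlap.

Fix $J\in\mathcal D$ and $a\in T_J$. If $I\subseteq J$ and $z\in T_I^*$, then $|1-\bar az|\lesssim|J|$ by (1). Hence $2g(z,a)\ge\kappa(a,z)\gtrsim|I|/|J|$. By the sub-mean value property,
$$
\sum_{I\subseteq J}d_I\lesssim\sum_{I\subseteq J}|I|^p\int_{T_I^*}|f'|^2dA\lesssim|J|^p\int_{\mathbb D}|f'|^2g(z,a)^p\,dA\le|J|^p\|f\|_*^2.\tag{7}
$$
So for every cover $\lambda$ of $h_\mu$,
$$
\int|f'|^2d\mu\le\sum_Ih_\mu(I)\,d_I\le\sum_J\lambda_J\sum_{I\subseteq J}d_I\lesssim\|f\|_*^2\sum_J\lambda_J|J|^p.\qquad∎
$$

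The term $I=J$ in (7) also gives the Bloch estimate
$$
(1-|z|)\,|f'(z)|\lesssim\|f\|_*.\tag{8}
$$

**Proof of Theorem B(i).** The change of variables $\zeta=\varphi(z)$ gives
$$
\|f\circ\varphi\|_*^2=\sup_{a\in\mathbb D}\int|f'|^2\,d\mu_a.\tag{9}
$$
Applying Theorem A(i) to each $\mu_a$ and taking the supremum over $a$ yields the stated comparisons.

If the quantities are finite, then $C_\varphi$ is bounded, because $f\mapsto f(\varphi(0))$ is bounded on $Q_p$ by (8). Conversely, if $C_\varphi$ is bounded, applying it to $f-f(0)$ shows that the first quantity is finite. ∎

## 5. Compactness

Compactness follows from Theorem A(i) without repeating the construction.

Call $(f_n)$ a *null sequence* if it is bounded in $Q_p$ and tends to $0$ locally uniformly. By (8), Montel's theorem and Fatou's lemma, every bounded sequence in $Q_p$ has a subsequence that differs from a fixed element of $Q_p$ by a null sequence. Also, both $C_\varphi$ and $f\mapsto f'$ send null sequences to sequences tending to $0$ pointwise. Hence each of these operators, when bounded, is compact if and only if it sends null sequences to sequences tending to $0$ in norm.

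**Lemma 4.** *Let $\mathcal M$ be a family of measures with $L=\sup_{\mu\in\mathcal M}C(\mu)<\infty$. Put*
$$
[f]^2=\sup_{\mu\in\mathcal M}\int|f'|^2d\mu,\qquad\tau(\rho)=\sup_{\mu\in\mathcal M}C(\mu^\rho).
$$
*Then $\tau(\rho)\to0$ as $\rho\to1$ if and only if $[f_n]\to0$ for every null sequence.*

*Proof.* Testing with $z$ gives $\mu(\mathbb D)\le L$ for $\mu\in\mathcal M$. Therefore
$$
[f]^2\le L\sup_{|z|\le\rho}|f'(z)|^2+\tau(\rho)\|f\|_*^2,
$$
which proves the "only if" part.

For the converse, let $n\ge2$, $\rho_n=1-1/n$ and $r_n=1-n^{-1/3}$. Lemma 2 gives $\|z^n\|_*^2\le n$, while $|nz^{n-1}|\ge n/e$ for $|z|>\rho_n$. Hence
$$
\mu\{|z|>\rho_n\}\le e^2L/n\qquad(\mu\in\mathcal M).\tag{10}
$$
Choose $\mu_n\in\mathcal M$ and $f_n$ with $\|f_n\|_*\le1$ and $\int_{|z|>\rho_n}|f_n'|^2d\mu_n\ge\tau(\rho_n)/2$. Set
$$
v_n(z)=f_n(z)-f_n(r_nz).
$$
The function $f_n(r_nz)$ is a Poisson average of rotations of $f_n$, so $\|v_n\|_*\le2$ by Minkowski's inequality. By (8),
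$$
|v_n(z)|\lesssim\frac{1-r_n}{1-|z|},\qquad|f_n'(z)-v_n'(z)|\lesssim n^{1/3}.
$$
The first bound shows that $(v_n)$ is a null sequence. The second, with (10), gives
$$
\tau(\rho_n)\lesssim[v_n]^2+Ln^{-1/3}\longrightarrow0.
$$
Since $\tau$ is nonincreasing, $\tau(\rho)\to0$. ∎

**Proof of Theorems A(ii) and B(ii).** In A(ii), either condition implies $C(\mu)<\infty$. For the gauge condition, this follows from Theorem A(i) on $\{|z|>\rho\}$ and from (8) on $\{|z|\le\rho\}$. Take $\mathcal M=\{\mu\}$.

In B(ii), either condition implies that $C_\varphi$ is bounded. Take $\mathcal M=\{\mu_a:a\in\mathbb D\}$. By (9), $L<\infty$ and $[f]=\|f\circ\varphi\|_*$. Moreover $f_n(\varphi(0))\to0$ for every null sequence.

In both cases Lemma 4 shows that compactness is equivalent to $\tau(\rho)\to0$. By Theorem A(i),
$$
\tau(\rho)\simeq\sup_{\mu\in\mathcal M}\|h_{\mu^\rho}\|_{\mathcal B_p(\mathcal D)},
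$$
uniformly in $\rho$ and $\mathcal D$. ∎
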